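\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Succinct progress measures without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Jurdzi\'nski and Lazi\'c have shown that parity games can be solved
  in quasi-polynomial time and quasi-linear space.
  Their proof, like its later versions based on universal trees, first
  obtains a classical progress measure and then compresses it.
  We give a simpler proof of their theorem, with all of its time and
  space bounds, which reads a succinct progress measure directly off
  the graph.
  It rests on one observation: in a graph without odd cycles, grouping
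  the vertices by their best path to a suitable half of the odd
  vertices leaves at most half of the odd vertices in each group.
\end{abstract}

\section{Introduction}

\subsection{Parity games}

A \emph{parity game} is played on a finite directed graph $(V, E)$ in
which every vertex~$v$ has an outgoing edge, a positive integer
\emph{priority}~$\pi(v)$, and an owner, who is either Even or Odd.
The players build a path from a starting vertex, the owner of its last
vertex choosing the next edge, and they stop as soon as a cycle is
closed.
The parity of the highest priority on that cycle names the winner.
To \emph{solve} the game is to find the \emph{winning positions} of
Even, that is, the starting vertices from which she can force a win,
together with a strategy that does so.

The graph has $n$ vertices and $m$ edges, $\eta$ of the vertices have
an odd priority, and $d$ is the highest priority rounded up to an even
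number.
We write $\lg$ for $\log_2$.
Paths and cycles may repeat vertices; a path may consist of a single
vertex, but a cycle has at least one edge.
A path or a cycle is \emph{odd} if its highest priority, endpoints
included, is odd.
Note that an odd cycle contains a simple odd cycle: using only its
edges, take a shortest cycle through a vertex of the highest priority.

A \emph{winning subgraph} is a subgraph without odd cycles that
contains at least one outgoing edge of each of its vertices owned by
Even, and all outgoing edges of each of its vertices owned by Odd.
By fixing one of its edges at each of her vertices in it, Even obtains
a \emph{positional} strategy that wins from the whole subgraph.
The classical \emph{positional determinacy} theorem~\cite{EJ91,Mos91}
provides the converse:
\begin{quote}
  The winning positions of Even are the vertex set of a winning
  subgraph.
\end{quote}
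Applied to both players, it also shows that the version of the game
with infinite plays has the same winners.
This is the only result about games that we quote, and the Appendix
shows that it too follows from our lemmas.

\subsection{Progress measures}

A \emph{progress measure} certifies a winning subgraph by labelling
its vertices so that a local inequality holds on every edge.
Jurdzi\'nski's \emph{lifting algorithm}~\cite{Jur00} searches for such
a labelling, in time governed by the number of available labels.
Soon after Calude et al.~\cite{CJKLS17} found the first
quasi-polynomial algorithm for parity games, Jurdzi\'nski and
Lazi\'c~\cite{JL17} proved that labels of $O(\log \eta \cdot \log d)$
bits are enough.
Their main result~\cite[Theorems 5 and~7]{JL17} is that parity games
can be solved in space $O(n \log n \cdot \log d)$ and in time that is,
for example, $O(m \eta^{2.38})$ if $d \leq \lceil \lg \eta \rceil$,
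and $O\left(d m \eta^{\lg(d/{\lg \eta}) + 1.45}\right)$ if
$d = \omega(\log \eta)$.

Why do such short labels exist?
Their answer has three stages.
The first is the theorem that there is a least progress measure whose
labels are $d/2$-tuples of integers~\cite{Jur00}.
The second trims these tuples and uses minimality to show that they
form an ordered tree with at most $\eta$ leaves.
The third recodes that tree, by induction on its height and its number
of leaves.

\subsection{Our contribution}

We replace all three stages by one induction on the length of the
labels (Lemma~\ref{lemma:necessity}).
The first entry of the label of a vertex records the highest priority
on its best path to a set of targets, which is chosen by a topological
sort.
The other entries come from repeating this among the vertices that
share the first entry.
There is no intermediate progress measure and no tree, and the
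dependence on $\eta$ rather than~$n$ needs no separate argument.

The labels arise as signed non-increasing sequences, which keeps the
rest of the proof short as well.
They are stored as they are, and counting them is counting multisets.
Our version of the lifting algorithm merely advances a label to the
next one, so a single odometer rule takes the place of the five-case
computation of lifts in~\cite{JL17}.
Theorems~\ref{theorem:correctness} and~\ref{theorem:complexity}
recover the full result: the winning positions, a positional winning
strategy, the space bound, and all four time bounds.

What we claim as new is the proof of Lemma~\ref{lemma:necessity}.
The labels are multi-counters of~\cite{JL17} in a different notation,
and the sufficiency argument and the lifting method go back
to~\cite{Jur00}.

\subsection{Related work}

The closest work, and the simplest earlier route to these bounds that
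we know of, is the reformulation of~\cite{JL17} in terms of
\emph{universal trees} by Fijalkow~\cite{Fij18} and Czerwi\'nski et
al.~\cite{CDFJLP19}; see also Colcombet et al.~\cite{CFGO22} and, for
a recent account, Hausmann et al.~\cite{HJP26}.
It retains the first and the third stage: one induction turns the game
into a tree, and another embeds the tree into a universal one, whose
size is then estimated from a recurrence.
For the space bound, the leaves of that tree must in addition be
encoded and navigated.
Our number of labels has the same form as Fijalkow's estimate.

Several other proofs of quasi-polynomial time are short, but they
prove less.
Those of Gimbert and Ibsen-Jensen~\cite{GIJ17} and of
Lehtinen~\cite{Leh18} go through games of quasi-polynomial size, and
the recursive algorithms of Lehtinen et al.~\cite{LPSW22} have time
bounds with at least roughly twice the exponent.
Fearnley et al.~\cite{FJSSW17} do achieve quasi-linear space, by
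adding an order and an antagonistic update rule to the construction of
Calude et al.
In 2026, parity games were shown to be solvable in polynomial time.
We refer to Comin~\cite{Com26} for an account of the work of OpenAI
and of Hajiaghayi and Mittal, and for a bound of $O(m + n^{40}(d+1))$
arithmetic operations.
Those algorithms are asymptotically faster when $d$ is large, but they
are considerably more involved, and that bound implies neither the
space bound nor the time bounds for few priorities proved here.

Some ingredients of our induction have precedents.
That a succession of odd paths cannot return to its start is the
principle behind the counting of Calude et al.~\cite{CJKLS17}.
We rank paths by the \emph{reward order} on priorities of V\"oge and
Jurdzi\'nski~\cite{VJ00}.
Halving drives both the tree coding of~\cite{JL17}, where it is
applied to leaves, and Lehtinen's argument~\cite{Leh18}, where it is
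applied to strongly connected components.

\section{Succinct labels}
\label{section:labels}

For $k \geq 0$ and $h \geq 1$, let $L_{k,h}$ be the set of integer
sequences $(a_1, \dots, a_k)$ such that
\[
  h \geq |a_1| \geq |a_2| \geq \cdots \geq |a_k| \geq 1\,.
\]
We call them \emph{labels}, and we always compare sequences
lexicographically.
A label is determined by $k$ signs and a multiset of $k$ numbers from
$\{1, \dots, h\}$, and so
\begin{equation}
  \label{equation:count}
  |L_{k,h}| = 2^k \binom{k+h-1}{k}\,.
\end{equation}
(To compare with~\cite{JL17}, read an entry $j$ or $-j$ as a bit $1$
or~$0$ in the component of a multi-counter that belongs to
priority~$2j-1$.)

For a priority~$p$, the \emph{$p$-truncation} of an integer~$a$ is
\[
  a|_p =
  \begin{cases}
    0 & \text{if } 2|a| \leq p\,, \\
    a & \text{otherwise.}
  \end{cases}
\]
This is a non-decreasing function of~$a$, and $0$ is the only value
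that it takes more than once.
Sequences are truncated entry by entry.
For example, $(3, -2, 2, -1)|_3 = (3, -2, 2, 0)$ and
$(3, -2, 2, -1)|_4 = (3, 0, 0, 0)$.

\begin{lemma}[Monotonicity]
  \label{lemma:monotonicity}
  Let $s$ and $t$ be labels of the same length, or truncations of such
  labels.
  If $s \geq t$ then $s|_p \geq t|_p$.
\end{lemma}

\begin{proof}
  Suppose that $s$ and $t$ first differ at position~$i$, so that
  $s_i > t_i$.
  Either $s_i|_p > t_i|_p$, or both are~$0$.
  In the latter case all later entries are truncated to~$0$ too,
  because absolute values do not increase along $s$ and~$t$.
\end{proof}

\section{Succinct progress measures}
\label{section:measures}

Let $\mu : W \to L_{k,h}$ be a labelling of a set $W$ of vertices.
An edge $(v, w)$ is \emph{progressive} in~$\mu$ if $v, w \in W$ and
\[
  \mu(v)|_{\pi(v)} \geq \mu(w)|_{\pi(v)}\,,
\]
with equality allowed only if $\pi(v)$ is even.
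In a game, a vertex is \emph{satisfied} if it belongs to Even and at
least one of its outgoing edges is progressive, or it belongs to Odd
and all of them are.
We call $\mu$ a \emph{succinct progress measure} if all vertices
in~$W$ are satisfied.

\subsection{Sufficiency}

This direction is the usual one~\cite{Jur00,JL17}.

\begin{lemma}[Sufficiency]
  \label{lemma:sufficiency}
  The progressive edges of a succinct progress measure
  $\mu : W \to L_{k,h}$ form a winning subgraph with vertex set~$W$.
\end{lemma}

\begin{proof}
  We only have to exclude a cycle of progressive edges whose highest
  priority~$p$ is odd.
  Since $(s|_q)|_p = s|_p$ for $q \leq p$,
  Lemma~\ref{lemma:monotonicity} shows that $\mu(\cdot)|_p$ never
  increases along such a cycle.
  But it decreases strictly on leaving a vertex of priority~$p$.
\end{proof}

\subsection{Necessity}

For the other direction we label an arbitrary graph without odd
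cycles.
Owners play no role here, and vertices need not have outgoing edges.
Call a vertex \emph{active} in a graph if its priority is odd and it
has an outgoing edge in that graph.

\begin{lemma}[Necessity]
  \label{lemma:necessity}
  Let $H$ be a finite graph with priorities in $\{1, \dots, 2h\}$,
  with no odd cycles, and with fewer than $2^k$ active vertices.
  Then there is a labelling $\nu$ of its vertices by elements of
  $L_{k,h}$ in which every edge of~$H$ is progressive.
\end{lemma}

\begin{proof}
  We use induction on~$k$.
  If $k = 0$ then every edge leaves a vertex of even priority, and the
  empty label will do for all vertices.

  Let $k \geq 1$.
  Number the active vertices $u_1, u_2, \dots$ so that $i < j$
  whenever an odd path with at least one edge leads from $u_i$
  to~$u_j$.
  A topological sort achieves this, because a cyclic succession of
  such paths would be an odd cycle.
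  The vertices $u_i$ with $i \leq 2^{k-1}$ are the \emph{targets}.
  The \emph{score} of a path with highest priority~$q$ is $(q+1)/2$ if
  $q$ is odd, and $-q/2$ if $q$ is even.
  Define
  \[
    f(v) = \text{the greatest score of a path from $v$ to a target,}
  \]
  with $f(v) = -h$ if there is no such path.
  Every path from $v$ contains~$v$, and hence
  \begin{equation}
    \label{equation:priority}
    \pi(v) \leq 2|f(v)| \leq 2h\,.
  \end{equation}
  Moreover, every edge $(v, w)$ of~$H$, with $p = \pi(v)$, satisfies
  \begin{equation}
    \label{equation:edge}
    f(v)|_p \geq f(w)|_p\,.
  \end{equation}
  This is clear if $f(w) = -h$.
  Otherwise, put $v$ in front of a best path from~$w$.
  If the highest priority is unchanged, then $f(v) \geq f(w)$.
  If it rises to~$p$, then $2|f(w)| \leq p$ and $f(v) \geq -p/2$, so
  that $f(v)|_p \geq 0 = f(w)|_p$.

  For each value $a$ of~$f$, let $H_a$ be the subgraph of $H$ induced
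  by~$f^{-1}(a)$.
  Consider a vertex $u_i$ that is still active in~$H_a$.
  \begin{itemize}
  \item
    If $a < 0$ then $u_i$ is not a target, since the path consisting
    of $u_i$ alone has a positive score.
    Hence $2^{k-1} < i < 2^k$.
  \item
    If $a > 0$ then a successor of $u_i$ in $H_a$ has an odd path
    in~$H$ to a target~$u_j$.
    The path stays odd when $u_i$ is put in front of it.
    Hence $i < j \leq 2^{k-1}$.
  \end{itemize}
  In both cases $H_a$ has fewer than $2^{k-1}$ active vertices, and
  by~(\ref{equation:priority}) its priorities are at most~$2|a|$.
  The inductive hypothesis therefore labels $H_a$ by elements of
  $L_{k-1,|a|}$.
  Let $\nu(v) \in L_{k,h}$ be $f(v)$ followed by the label of $v$
  in~$H_{f(v)}$.

  It remains to check an edge $(v, w)$, with $p = \pi(v)$.
  If $f(v) = f(w)$ then it is progressive by the inductive hypothesis,
  and if $f(v)|_p > f(w)|_p$ then it is progressive because of the
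  first entries.
  By~(\ref{equation:edge}), the only other possibility is that
  $f(v)|_p = f(w)|_p = 0$.
  Then both labels truncate to $(0, \dots, 0)$, and this equality is
  allowed: by~(\ref{equation:priority}) we have
  $p \leq 2|f(v)| \leq p$, so $p$ is even.
\end{proof}

Figure~\ref{figure:example} shows the construction on a small graph.

\begin{figure}
\begin{center}
\begin{tikzpicture}
  [ >=stealth,
    vertex/.style = {circle, draw, minimum size=2em} ]
  \node[vertex, label=above:{$u_1$}, label=below:{$(2,-2)$}]
    (a) at (0,0) {$3$};
  \node[vertex, label=above:{$u_2$}, label=below:{$(1,-1)$}]
    (b) at (2.4,0) {$1$};
  \node[vertex, label=below:{$(-1,-1)$}]
    (c) at (4.8,0) {$2$};
  \node[vertex, label=above:{$u_3$}, label=below:{$(-2,1)$}]
    (d) at (7.2,0) {$1$};
  \node[vertex, label=below:{$(-2,-2)$}]
    (e) at (9.6,0) {$4$};
  \draw[->] (a) -- (b);
  \draw[->] (b) to[bend left=15] (c);
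  \draw[->] (c) to[bend left=15] (b);
  \draw[->] (c) -- (d);
  \draw[->] (d) -- (e);
  \draw[->] (e) to[bend right=32] (a);
\end{tikzpicture}
\end{center}
\caption{Lemma~\ref{lemma:necessity} for $k = h = 2$, with priorities
  inside the vertices and labels below them.
  The targets for the first entries are $u_1$ and~$u_2$.
  After the split only $u_3$ is active, and it becomes the target
  in~$H_{-2}$.}
\label{figure:example}
\end{figure}

\section{Lifting algorithm}
\label{section:lifting}

From now on, $h = d/2$, $k$ is the least positive integer such that
$\eta < 2^k$, and $L = L_{k,h}$.

\subsection{Algorithm design and correctness}

The algorithm is given in Table~\ref{table:algorithm}.
It terminates because no vertex can be picked more than $|L|$ times.

\begin{table}
  \fbox{\parbox{0.97\columnwidth}{
  \begin{enumerate}
  \item
    Let $W = V$, and let $\mu$ give every vertex the least label
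    $(-h, \dots, -h)$.
  \item
    As long as possible, pick a vertex $v \in W$ that is not
    satisfied.
    If $\mu(v)$ is the greatest label, remove $v$ from~$W$; otherwise
    replace $\mu(v)$ by the next label in~$L$.
  \item
    Output $W$, and one progressive outgoing edge for each vertex of
    Even in~$W$.
  \end{enumerate}
  }}
  \caption{Lifting by single steps}
  \label{table:algorithm}
\end{table}

\begin{theorem}[Correctness]
  \label{theorem:correctness}
  The algorithm outputs the set of winning positions of Even, and a
  positional strategy with which she wins from all of them.
\end{theorem}

\begin{proof}
  The final $\mu$ is a succinct progress measure, so by
  Lemma~\ref{lemma:sufficiency} the strategy wins from every vertex of
  the final set~$W$.

  Conversely, let $H$ be a winning subgraph whose vertex set $D$
  consists of all winning positions of Even, and let $\nu : D \to L$
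  be the labelling of $H$ from Lemma~\ref{lemma:necessity}.
  We show that, throughout the run, $D \subseteq W$ and
  $\mu \leq \nu$ on~$D$.
  This is true initially.
  While it is true, any $v \in D$ with $\mu(v) = \nu(v)$ is satisfied:
  for each edge $(v, w)$ of~$H$, Lemma~\ref{lemma:monotonicity} gives
  \[
    \mu(v)|_{\pi(v)} = \nu(v)|_{\pi(v)} \geq \nu(w)|_{\pi(v)}
    \geq \mu(w)|_{\pi(v)}\,,
  \]
  where the first inequality is strict if $\pi(v)$ is odd.
  So a vertex $v \in D$ is picked only if $\mu(v) < \nu(v)$, in which
  case it stays in~$W$ and its new label is at most~$\nu(v)$.
\end{proof}

\subsection{Algorithm analysis}

We use a random access machine in which a vertex name or a priority
fits in a word.
The input is read-only and lists the edges entering and leaving each
vertex, and work space is measured in bits.
In the estimates we assume that $\eta \geq 2$, and we use
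$\lg \eta < k \leq \lg \eta + 1$.

\begin{theorem}[Complexity]
  \label{theorem:complexity}
  The algorithm needs $O(n \log n \cdot \log d)$ space and
  $O(m k |L|)$ time.
  In particular, its running time is:
  \begin{enumerate}
  \item
    \label{item:constant}
    $O\left(m \eta \lg^{d/2} \eta\right)$, if $d = O(1)$;
  \item
    \label{item:small}
    $O\left(m \eta^{1+o(1)}\right)$, if $d = o(\log \eta)$;
  \item
    \label{item:log}
    $O\left(m \eta^{\lg(\delta+1) + \lg(e_\delta) + 1}
      \sqrt{\log \eta}\right)$,
    if $d \leq 2 \lceil \delta \lg \eta \rceil$ for a constant
    $\delta > 0$, where $e_\delta = (1 + 1/\delta)^\delta$;
    and so $O\left(m \eta^{2.38}\right)$, if
    $d \leq \lceil \lg \eta \rceil$;
  \item
    \label{item:large}
    $O\left(d m \eta^{\lg(d/{\lg \eta}) + 1.45}\right)$, if
    $d = \omega(\log \eta)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
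  For each vertex in $W$ we store its label and the numbers of its
  progressive and non-progressive outgoing edges, and we keep the
  unsatisfied vertices of $W$ in a doubly linked list.
  This takes $O(k \log d + \log n)$ bits per vertex.

  To advance a label $(a_1, \dots, a_k)$, put $a_0 = h$ and find the
  last $i \geq 1$ with $a_i < |a_{i-1}|$; if there is none, the label
  is the greatest.
  Replace $a_i$ by the next non-zero integer~$b$, and every later
  entry by~$-|b|$.
  This takes time $O(k)$, as does testing whether an edge is
  progressive.
  A step at $v$ affects only the edges incident with~$v$, so we can
  update the counts and the list by testing these edges before and
  after the step.
  Each vertex is picked at most $|L|$ times, and hence the total time
  is $O(m k |L|)$.
  The four estimates now follow from~(\ref{equation:count}).
  \begin{enumerate}
  \item
    We have $2^k \leq 2\eta$ and
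    $\binom{k+h-1}{k} \leq (k+1)^{h-1}$.
  \item
    Part~\ref{item:log} applies with every $\delta > 0$ once $\eta$ is
    large enough, and its exponent tends to~$1$ as $\delta$ tends
    to~$0$.
  \item
    Here $h - 1 \leq \delta k$, so Stirling's formula gives
    \[
      k |L| \leq k \, 2^k \binom{k + \lfloor \delta k \rfloor}{k}
      = O\left(\sqrt{k} \, \big(2 (\delta+1) e_\delta\big)^k\right),
    \]
    and $c^k = O(\eta^{\lg c})$ for every constant $c > 1$.
    If $d \leq \lceil \lg \eta \rceil$ then we may take
    $\delta = 1/2$, for which the exponent is
    $\lg(3\sqrt{3}) < 2.38$.
  \item
    Let $B = 2.72 \, d/{\lg \eta}$.
    Since $k = o(d)$ and $e < 2.72$, for large~$\eta$ we have
    \[
      |L| \leq 2^k \left(\frac{e(k+h)}{k}\right)^k
      = \left(\frac{e(2k+d)}{k}\right)^k
      \leq B^{\lg \eta + 1} = B \, \eta^{\lg B}\,.
    \]
    Finally, $kB = O(d)$ and $\lg B < \lg(d/{\lg \eta}) + 1.444$.
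    \qedhere
  \end{enumerate}
\end{proof}

Parts~\ref{item:small} and~\ref{item:large} and the space bound are as
in~\cite[Theorem~7]{JL17}, while parts~\ref{item:constant}
and~\ref{item:log} are smaller by factors of $\log \eta$ and
$\log \log \eta$.
The latter saving is only a matter of accounting.
Charging for labels bit by bit, as is done there, multiplies our time
by $O(\log d)$, and all the bounds stated there still follow.
(In part~\ref{item:large}, the gap between $1.444$ and $1.45$ absorbs
this factor, once consecutive priorities of equal parity are merged so
that $d \leq 2\eta + 2$.)

\begin{corollary}[\cite{CJKLS17}]
  Parity games are fixed-parameter tractable with respect to~$d$.
\end{corollary}

\begin{proof}
  By~(\ref{equation:count}), we have
  $|L| \leq 2^{2k+h} = O\left(2^{d/2} n^2\right)$.
\end{proof}

\section*{Appendix}

\subsection*{Positional determinacy}

Lemmas~\ref{lemma:monotonicity}--\ref{lemma:necessity} do not depend
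on positional determinacy, and for completeness we derive it from
them.
We combine two known devices: resuming a play after erasing its
cycle~\cite{EM79}, and taking the least label among the copies of a
vertex~\cite{EJ91,Ohl23}.

For each winning position of Even, fix a strategy that wins from it.
Let the nodes of a finite graph $H$ be the simple paths that start at
a winning position and follow its strategy, each with the priority of
its last vertex.
For every move to a vertex~$w$ that the strategy permits after a
node~$x$, draw an edge from $x$ to $xw$ if $w$ is not on~$x$, and
otherwise to the prefix of $x$ that ends in~$w$.

Follow a simple cycle of $H$ from a shortest node~$x$ on it.
The first edge of the second kind leads to a prefix no shorter
than~$x$, hence to a node already visited, and so it closes the cycle.
Thus the cycle carries the priorities of the cycle of a play won by
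Even.
It follows that $H$ has no odd cycles, and
Lemma~\ref{lemma:necessity}, with $k$ large enough, gives a
labelling~$\nu$ of~$H$.

Let $W$ be the set of last vertices of the nodes, and for $v \in W$
let $\mu(v)$ be the least $\nu(x)$ among the nodes $x$ that end
in~$v$.
Every move $(v, w)$ permitted after a minimising~$x$ comes from an
edge $(x, y)$ of~$H$ with $\nu(y) \geq \mu(w)$, so it is progressive
in~$\mu$ by Lemma~\ref{lemma:monotonicity}.
Hence $\mu$ is a succinct progress measure, and by
Lemma~\ref{lemma:sufficiency} the set $W$ is the vertex set of a
winning subgraph.
It therefore contains only winning positions of Even, and by
construction it contains all of them.

\end{document}
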